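\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Order reversal and the sharp restricted cross-intersection inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for all $n$ and $s$, the largest value of $|A||B|$ over pairs of families of subsets of an $n$-set with at most $s$ cross-intersection sizes. The answer was known for $n$ large in terms of $s$. The proof carries the time-reversal idea of Courtade, Fathi and Mikulincer from Brownian filtrations over to monomial orders. It also yields a discrete Blaschke--Santal\'o inequality with the optimal exponential rate.
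\end{abstract}

\section{Introduction}

This note settles the restricted cross-intersection problem studied by Sgall \cite{Sg} and by Keevash and Sudakov \cite{KS}, with no condition relating its two parameters:
\begin{theorem}\label{thm:sets}
Let $n,s\geq 1$, and let $A,B$ be families of subsets of $\{1,\dots,n\}$ such that $|a\cap b|$ takes at most $s$ values for $(a,b)\in A\times B$. Then
\begin{align}
|A|\,|B| \leq 2^n \sum_{i=0}^{s-1}\binom{n}{i}. \label{eq:sets}
\end{align}
Moreover, there are down-closed families $A',B'$ on the same ground set with $|A'|=|A|$, $|B'|=|B|$ and $|a\cap b|<s$ for all $(a,b)\in A'\times B'$. Both conclusions remain true if the intersection sizes are counted modulo a prime $p>s$.
\end{theorem}
Equality holds in \eqref{eq:sets} when $A$ consists of all sets and $B$ of all sets of size less than $s$. The second conclusion says that $\{0,\dots,s-1\}$ is the best list of allowed intersection sizes along the entire trade-off between $|A|$ and $|B|$.

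The hypothesis constrains the scalar products between two sets of vectors, and the conclusion bounds the product of their sizes. So, \eqref{eq:sets} is an inequality of Blaschke--Santal\'o type, and it has a counterpart in which the vectors need not have $0/1$ entries. We write $\ip{a}{b}=\sum_i a_ib_i$.
\begin{theorem}\label{thm:vectors}
Let $d\geq1$ and $s\geq 2$, and let $\FF$ be a field of characteristic zero or greater than $s$. If $A,B\subset \FF^d$ both span $\FF^d$, and $\ip{a}{b}$ takes at most $s$ values on $A\times B$, then
\begin{align}
|A|\,|B| \leq s^{\,d + s(2d)^{1/s}\log_2(d+1)}. \label{eq:vectors}
\end{align}
\end{theorem}
The exponent is $(1+o(1))d$ whenever $s=o(d/\log d)$, whereas the trivial exponent is $2d$. The leading term is optimal: if $|L|=s$, then $A=L^d$ and the standard basis $B$ give $|A||B|=ds^d$. As a special case, let $K\subset\RR^d$ be an origin-symmetric convex body such that $K\cap\ZZ^d$ and $K^\circ\cap\ZZ^d$ both span $\RR^d$. The scalar products between these sets lie in $\{-1,0,1\}$, so
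\begin{align}
|K\cap \ZZ^d|\;|K^\circ\cap\ZZ^d| \leq 3^{\,d+O(d^{1/3}\log (d+1))}. \label{eq:lattice}
\end{align}
For the cube $[-1,1]^d$, the left side equals $(2d+1)3^d$.

The case $s=1$ of \eqref{eq:sets} is due to Frankl and R\"odl \cite{FR}, following the analogous result for Hamming distances in \cite{AEP}. Sgall \cite{Sg} proved \eqref{eq:sets} when the allowed sizes are $0,\dots,s-1$. For an arbitrary list he obtained an estimate that is weaker by a factor exponential in $s$, and that holds modulo any integer greater than $s$. Keevash and Sudakov \cite{KS} then established \eqref{eq:sets} for $n$ sufficiently large in terms of $s$. To our knowledge the remaining range was open. It includes all $s$ proportional to $n$, where the loss in Sgall's estimate is exponential in $n$.

For real vectors with scalar products in $\{0,1\}$, Kupavskii and Weltge \cite{KW} proved the sharp bound $|A||B|\leq (d+1)2^d$, which is stronger than \eqref{eq:vectors} in that case. An earlier result in this direction, for adjacency matrices, is due to Kotlov and Lov\'asz \cite{KL}. For $s\geq3$ we know of no previous bound with the correct base. Lattice-point counts of polar bodies have been studied by Gillet and Soul\'e \cite{GS} and by Henze \cite{He}.

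Our argument is modeled on the proof by Courtade, Fathi and Mikulincer \cite{CFM} of the symmetrized Talagrand inequality, which is dual to the functional Blaschke--Santal\'o inequality. They represent one measure along the filtration of a Brownian motion and the other along the filtration of its time reversal, and use that the two filtrations are complementary at each instant. Here the role of time is played by the list of monomials of a given degree, which we read forward for $A$ and backward for $B$. Revealing the \emph{coordinates} of two vectors in opposite orders has been used for anticoncentration by Rao and Yehudayoff \cite{RY}, and as a coupling by Yu \cite{Yu}. For $s=1$, our main lemma comes down to the classical fact that a linear code and its dual have complementary information sets.

\section{The Algebraic Proof}

Throughout, $\FF$ is a field of characteristic zero or greater than $s$, and $\NN=\{0,1,2,\dots\}$. For $\alpha\in\NN^d$, put $|\alpha|=\sum_i\alpha_i$ and $x^\alpha=\prod_i x_i^{\alpha_i}$. A \emph{down-set} is a subset of $\NN^d$ that is closed under decreasing coordinates.

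We use two total orders on $\NN^d$. If $|\beta|<|\alpha|$, then $\beta$ precedes $\alpha$ in both. If $|\beta|=|\alpha|$ and $\beta\neq\alpha$, let $i$ be the first index at which they differ, and set
$$
\beta\prec\alpha ~\mbox{ if }~ \beta_i<\alpha_i, \qquad\qquad \beta\prec^+\alpha ~\mbox{ if }~ \beta_i>\alpha_i .
$$
Thus $\prec^+$ is the reversal of $\prec$ within each degree. Both orders are preserved when the same vector is added to both sides. They are complementary in the following sense:
\begin{align}
|\beta|\leq|\alpha| ~\mbox{ and }~ \beta\neq\alpha \quad\Longrightarrow\quad \beta\prec\alpha ~\mbox{ or }~ \beta\prec^+\alpha. \label{eq:complementary}
\end{align}

For a finite set $A\subset\FF^d$, the restrictions to $A$ of the monomials, taken in the order $\prec$, generate a filtration of the space $\FF^A$ of functions on $A$. Let $M(A)$ be the set of times at which this filtration jumps:
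$$
M(A):=\big\{\alpha\in\NN^d : x^\alpha|_A\notin\operatorname{span}\{x^\beta|_A:\beta\prec\alpha\}\big\}, \qquad H_A(t):=\sum_{\alpha\in M(A)}t^{|\alpha|}.
$$
Define $M^+(A)$ in the same way from $\prec^+$. The elements of these sets are the exponents of the \emph{standard monomials} of $A$, a well-established tool in extremal set theory (see, e.g., \cite{ARS}). The first lemma collects their familiar properties.
\begin{lemma}\label{lem:standard}
Let $A\subset\FF^d$ be finite.
\begin{enumerate}[(i)]
\item $M(A)$ is a down-set, and $|M(A)|=|A|$.
\item $H_A$ is unchanged when an invertible linear map is applied to $A$.
\item If each coordinate takes at most $q$ values on $A$, then $M(A)\subset\{0,\dots,q-1\}^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x^\alpha$ agrees on $A$ with a combination of earlier monomials, then multiplying by $x^\gamma$ shows that $x^{\alpha+\gamma}$ does too. Hence $M(A)$ is a down-set. The monomials of degree at most $k$ form an initial segment of the order. So, those with exponents in $M(A)$ restrict to a basis of the space of functions on $A$ given by polynomials of degree at most $k$. The dimensions of these spaces determine $H_A$ and do not depend on the linear coordinates, which gives (ii). For large $k$ the space is all of $\FF^A$, which completes (i). Under the hypothesis of (iii), some monic polynomial of degree $q$ in $x_i$ vanishes on $A$. Hence $qe_i\notin M(A)$ for every $i$, and (iii) follows from (i).
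\end{proof}
\begin{remark}\label{rem:reversed}
The same proof applies to $M^+(A)$. It also shows that $\sum_{\alpha\in M^+(A)}t^{|\alpha|}=H_A(t)$.
\end{remark}
We also need the Harris--Kleitman inequality \cite{Ha,Kl}: if $\PP$ is a product probability measure on $\NN^d$ and $D,E$ are down-sets, then
\begin{align}
\PP(D)\,\PP(E)\leq\PP(D\cap E). \label{eq:harris}
\end{align}
To apply it, we must control the intersection of the two down-sets attached to $A$ and $B$. This is what the reversal accomplishes, and the following lemma is the heart of the note.
\begin{lemma}\label{lem:reversal}
Let $A,B\subset\FF^d$ be finite, and suppose that $\ip{a}{b}$ takes at most $s$ values on $A\times B$. Then
\begin{align}
M(A)\cap M^+(B)\subset\{\alpha\in\NN^d:|\alpha|<s\}. \label{eq:reversal}
\end{align}
\end{lemma}
\begin{proof}
The left side is a down-set, so it suffices to show that it contains no $\alpha$ with $|\alpha|=s$. Suppose it does. Since $\alpha\in M(A)$, there is a linear functional on $\FF^A$ that equals $1$ at $x^\alpha|_A$ and vanishes on all earlier monomials. The same holds for $B$ in the reversed order. In other words, there are weights $\mu:A\to\FF$ and $\nu:B\to\FF$ whose moments $\mu_\beta:=\sum_{a\in A}\mu(a)a^\beta$ and $\nu_\beta:=\sum_{b\in B}\nu(b)b^\beta$ satisfy
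$$
\mu_\alpha=\nu_\alpha=1,\qquad \mu_\beta=0~\mbox{ for }\beta\prec\alpha,\qquad \nu_\beta=0~\mbox{ for }\beta\prec^+\alpha .
$$
By \eqref{eq:complementary}, all cross terms vanish: $\mu_\beta\nu_\beta=0$ whenever $|\beta|\leq s$ and $\beta\neq\alpha$.

Let $f$ be a monic polynomial of degree $s$ that vanishes at every value of $\ip{a}{b}$. By the multinomial theorem,
$$
f(\ip{x}{y})=\sum_{|\beta|\leq s}c_\beta\, x^\beta y^\beta,\qquad\mbox{with}\quad c_\alpha=\frac{s!}{\alpha_1!\cdots\alpha_d!}.
$$
The assumption on the characteristic ensures that $c_\alpha\neq0$ in $\FF$. Summing against $\mu\otimes\nu$ gives
$$
0=\sum_{a\in A}\sum_{b\in B}\mu(a)\nu(b)f(\ip{a}{b})=\sum_{|\beta|\leq s}c_\beta\,\mu_\beta\nu_\beta=c_\alpha,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Identify sets with their indicator vectors in $\FF^n$, where $\FF=\mathbb{Q}$, or $\FF=\FF_p$ in the modular case. Then $\ip{a}{b}=|a\cap b|$ in $\FF$. Put $A':=M(A)$ and $B':=M^+(B)$. By Lemma \ref{lem:standard} and Remark \ref{rem:reversed}, these are down-sets in $\{0,1\}^n$ of sizes $|A|$ and $|B|$, and we view them as families of sets. If $a\in A'$ and $b\in B'$, then $a\cap b$ belongs to both families, so $|a\cap b|<s$ by Lemma \ref{lem:reversal}. Applying \eqref{eq:harris} to the uniform measure on $\{0,1\}^n$ gives
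\begin{align}
|A||B|=|A'||B'|\leq 2^n|A'\cap B'|\leq 2^n\sum_{i=0}^{s-1}\binom{n}{i}, \label{eq:chain}
\end{align}
as claimed.
\end{proof}

Theorem \ref{thm:vectors} presents one more difficulty. Each of $A$ and $B$ lies in a grid with $s$ points per side, but the two grids need not be dual to each other. We therefore pass through $H_A$ and $H_B$, which do not depend on coordinates. The next lemma recovers cardinalities from them. For $s=2$, it is a well-known comparison between biased measures of a monotone family.
\begin{lemma}\label{lem:box}
Let $s\geq2$ and $0<t<1$, and define $\theta\in(0,1)$ by $s^\theta=1+t+\dots+t^{s-1}$. Every down-set $D\subset\{0,\dots,s-1\}^d$ satisfies $\sum_{\alpha\in D}t^{|\alpha|}\geq|D|^\theta$.
\end{lemma}
\begin{proof}
The function $g(u):=\log\frac{1-t^{e^u}}{1-t}$ has derivative $w/(e^w-1)$, where $w=e^u\log(1/t)$. This derivative decreases in $u$, so $g$ is concave. Since $g(0)=0$ and $g(\log s)=\theta\log s$, we get
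\begin{align}
1+t+\dots+t^{m-1}\geq m^\theta,\qquad 1\leq m\leq s. \label{eq:oneDim}
\end{align}
We now use induction on $d$, the case $d=0$ being trivial. The slices of $D$ along the last coordinate are nested down-sets, with sizes $N_0\geq\dots\geq N_{s-1}$. Put $N_s:=0$. By the induction hypothesis,
$$
\sum_{\alpha\in D}t^{|\alpha|}\geq\varphi(N_0,\dots,N_{s-1})^\theta,\qquad\mbox{where}\quad\varphi(v):=\Big(\sum_{j=0}^{s-1}t^jv_j^\theta\Big)^{1/\theta}.
$$
The function $\varphi$ is $1$-homogeneous, and it is superadditive on nonnegative vectors by the reverse Minkowski inequality. Let $u_m$ be the vector consisting of $m$ ones followed by $s-m$ zeros. Then $\varphi(u_m)\geq m$ by \eqref{eq:oneDim}, and so
$$
\varphi(N_0,\dots,N_{s-1})=\varphi\Big(\sum_{m=1}^s(N_{m-1}-N_m)u_m\Big)\geq\sum_{m=1}^s m(N_{m-1}-N_m)=|D|. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
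Set $t:=(2d)^{-1/s}$, and let $\theta$ be as in Lemma \ref{lem:box}. Choose a basis $b_1,\dots,b_d$ of $\FF^d$ from $B$. The invertible map $a\mapsto(\ip{a}{b_j})_{j\leq d}$ sends $A$ to a set on which each coordinate takes at most $s$ values. In particular $A$ is finite, and Lemmas \ref{lem:standard} and \ref{lem:box} give $H_A(t)\geq|A|^\theta$. In the same way, $H_B(t)\geq|B|^\theta$.

Now return to the original coordinates, and apply \eqref{eq:harris} to $M(A)$, $M^+(B)$ and the product measure $\PP(\alpha)=(1-t)^dt^{|\alpha|}$. By Remark \ref{rem:reversed} and Lemma \ref{lem:reversal},
$$
H_A(t)\,H_B(t)\leq(1-t)^{-d}\sum_{|\alpha|<s}t^{|\alpha|}\leq(1-t)^{-d}(d+1)^{s-1}.
$$
We have $(1-t)^{-1}=s^\theta(1-t^s)^{-1}$ and $(1-t^s)^d=(1-\frac1{2d})^d\geq\frac12$. Therefore
$$
(|A||B|)^\theta\leq 2\,s^{\theta d}(d+1)^{s-1}\leq s^{\theta d}(d+1)^s .
$$
Finally, $\theta\geq\log_s(1+t)\geq t\log_s2$, and hence
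$$
\log_s(|A||B|)\leq d+\frac{s\log_s(d+1)}{\theta}\leq d+\frac{s}{t}\log_2(d+1),
$$
which is \eqref{eq:vectors}.
\end{proof}

\section{Remarks on the Approach}

\noindent{\bf Equality cases:} The extremal pairs in Theorem \ref{thm:sets} can be read off from \eqref{eq:chain}.
\begin{proposition}\label{prop:equality}
If $2\leq s\leq n$, then equality holds in \eqref{eq:sets} if and only if one family consists of all sets and the other of all sets of size less than $s$.
\end{proposition}
\begin{proof}
Assume equality. Then $A'\cap B'$ is exactly the family of sets of size less than $s$, and $|A'||B'|=2^n|A'\cap B'|$. Let $A'_0\supset A'_1$ and $B'_0\supset B'_1$ be the slices along some coordinate. Applying \eqref{eq:harris} within each slice gives
$$
2^n|A'\cap B'|\geq2\big(|A'_0||B'_0|+|A'_1||B'_1|\big)=|A'||B'|+\big(|A'_0|-|A'_1|\big)\big(|B'_0|-|B'_1|\big).
$$
So, no coordinate affects membership in both families. Thus there is a partition $I\cup J$ of the ground set such that membership in $A'$ depends only on the trace on $I$, and membership in $B'$ only on the trace on $J$.

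Suppose that neither $A'$ nor $B'$ contains all sets. Each contains all sets of size less than $s$, so $|I|,|J|\geq s$. Take $s-1$ elements of $I$ and one element of $J$. Both traces of this set have size less than $s$, so it lies in $A'\cap B'$, although it has size $s$. This contradiction shows that, say, $|A|=2^n$. A member of $B$ of size at least $s$ would then produce the intersection sizes $0,1,\dots,s$, which are distinct also modulo $p$. Hence all members of $B$ have size less than $s$, and equality forces $B$ to contain all such sets. The converse is clear.
\end{proof}

\noindent{\bf Polytopes:} The error term in \eqref{eq:vectors} arises because the two grids are not aligned. When they can be aligned up to a triangular matrix, only a polynomial factor remains.
\begin{proposition}\label{prop:triangular}
In Theorem \ref{thm:vectors}, suppose there are $a_1,\dots,a_d\in A$ and $b_1,\dots,b_d\in B$ with $\ip{a_i}{b_i}\neq0$ for all $i$ and $\ip{a_i}{b_j}=0$ for $j>i$. Then $|A||B|\leq\binom{d+s-1}{s-1}s^d$.
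\end{proposition}
\begin{proof}
The $b_j$ form a basis. Give $a\in A$ the coordinates $x_j=\ip{a}{b_j}$, and give $b=\sum_jy_jb_j\in B$ the coordinates $y_j$. This preserves scalar products, and $M(A)\subset\{0,\dots,s-1\}^d$ by Lemma \ref{lem:standard}. With $f$ as in the proof of Lemma \ref{lem:reversal}, the polynomial $f\big(\sum_{j\leq i}\ip{a_i}{b_j}y_j\big)$ vanishes on $B$. It contains $y_i^s$ with a nonzero coefficient, and all its other monomials precede $y_i^s$ in the order $\prec^+$. Hence $se_i\notin M^+(B)$ for every $i$, so $M^+(B)\subset\{0,\dots,s-1\}^d$ as well. Lemma \ref{lem:reversal} and \eqref{eq:harris}, applied to the uniform measure on this box, complete the proof.
\end{proof}
Slack matrices of polytopes always have this triangular structure. Indeed, let $P=G_0\supset G_1\supset\dots\supset G_{d+1}=\emptyset$ be a complete flag of faces of a $d$-polytope. For $1\leq j\leq d+1$, pick a facet $F_j$ that contains $G_j$ but not $G_{j-1}$, and a vertex $v_j\in G_{j-1}\setminus F_j$. Then $v_i\in F_j$ for $j<i$, which is the required pattern once the indices are reversed. For example, suppose that $P$ and $P^\circ$ are both origin-symmetric lattice polytopes. Apply Proposition \ref{prop:triangular} in dimension $d+1$ to the vectors $(1,v)$ and $(1,-u)$, with $v\in P\cap\ZZ^d$ and $u\in P^\circ\cap\ZZ^d$. Their scalar products lie in $\{0,1,2\}$, so \eqref{eq:lattice} improves to
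$$
|P\cap\ZZ^d|\;|P^\circ\cap\ZZ^d|\leq\binom{d+3}{2}3^{d+1}.
$$
The cube shows that this is sharp up to a factor $O(d)$.

\medskip
\noindent{\bf Why the order must be reversed:} Lemma \ref{lem:reversal} is false if both families are read in the same order. Take $A=\{1100,\,0011\}$ and $B=\{1010,\,0101\}$. All cross-intersections have size one, so $s=1$. Every coordinate is nonconstant on each family. Hence, for any single monomial order, both families have the standard monomials $1$ and $x_i$, where $x_i$ is the earliest variable. These have a monomial of degree $s$ in common, contrary to \eqref{eq:reversal}. With the reversal we get $M(A)=\{0,e_4\}$ and $M^+(B)=\{0,e_1\}$ instead. This parallels the observation in \cite{CFM} that linearly coupled Brownian motions miss the extremal cases of the symmetrized Talagrand inequality.

\medskip
\noindent{\bf Scope of the method:} Theorem \ref{thm:sets} gives the maximum over all lists of $s$ allowed sizes. It does not determine the maximum for each individual list, a finer question studied in \cite{AL,KS}. It also does not cover composite moduli all of whose prime factors are at most $s$, since the coefficient $c_\alpha$ need not be invertible there. Finally, Theorem \ref{thm:vectors} determines only the exponential rate. We do not know whether, for each fixed $s\geq3$, its error factor can be replaced by a polynomial in $d$ without the hypothesis of Proposition \ref{prop:triangular}.

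\end{document}
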